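# Convergent solution and universal small-*x* limit of the spin-dependent DGLAP equations up to next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract**

The coupled spin-dependent DGLAP equations are solved in leading, next-to-leading and next-to-next-to-leading order (LO, NLO, NNLO), with full kernels and running coupling. For standard inputs the solution is a series in powers of $x$ and $\ln x$, which is proved to converge for all $0<x<1$. For every nonzero soft input, the leading small-$x$ behaviour depends on the input only through one nonzero constant and one integer. No such input can avoid the fastest-growing mode. The gluon-to-quark ratio $K(x,t)$ is obtained without free parameters, with error $O(1/\ln(1/x))$. The $t$- and $x$-evolutions of the deuteron, proton and neutron structure functions follow.

## 1. Introduction

Polarized deep-inelastic scattering measures the structure function $g_1$, and through it the singlet quark and gluon helicity distributions $\Delta\Sigma$ and $\Delta G$. Their dependence on $t=\ln(Q^2/\Lambda^2)$ follows the DGLAP equations [1], whose polarized kernels are known in NLO [2] and NNLO [3]. Spin sum rules require an extrapolation to $x=0$, so the small-$x$ behaviour of these equations matters.

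Rajkhowa [4] treated the LO equations by a truncated Taylor expansion, assuming that $\Delta G$ is an adjustable function $K(x)$ times the singlet. The result was $g_1(x,t)=g_1(x,t_0)(t/t_0)^s$, with $s=1$ or $2$. That work left open the determination of $K$, the $x$-evolution for proton and neutron, and the extension beyond LO.

More accurate results are available. Following earlier work [5], Ball, Forte and Ridolfi [6] expanded the LO anomalous dimensions about their rightmost pole and found two modes, each growing as a Bessel function. The faster mode fixes $\Delta G/\Delta\Sigma$ provided the input excites it, and in their approximation infinitely many inputs do not. They later included NLO terms as a correction to the LO asymptotics [7]. Gehrmann and Stirling [8] examined the pole approximation and solved the LO problem as $x\to0$ for power-singular inputs. In the unpolarized case, Haug, Schüle and Wunder [9] expanded the solution in $x^n\ln^lx$ and tested convergence numerically in LO. Rainaldi [10] reduced singlet evolution at any order to a Riccati-type equation. The gluon-to-quark ratio has also been computed from resummed double-logarithmic equations [11–13].

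This paper treats the exact solutions of the LO, NLO and NNLO equations. It proves convergence of an expansion of the type used in [9], and derives the small-$x$ limit with error estimates. Its main step is to show that there is no exceptional soft input. To my knowledge these three results are new. The generic LO growth rate and limiting ratio are those of [6].

Section 2 contains the derivations, section 3 discusses the results, and section 4 concludes.

## 2. Theory

Let $k=0,1,2$ denote LO, NLO and NNLO in the standard $\overline{\rm MS}$ scheme, with $n_f=3$, 4 or 5 fixed. Put
$$a=\frac{\alpha_s}{4\pi},\qquad \xi=\ln\frac1x,\qquad \nu=2k+1,\qquad \tau(t)=\int_{t_0}^t a^{k+1}dt'.$$
The moments $F=(F_q,F_g)^T=\int_0^1x^{N-1}(\Delta\Sigma,\Delta G)^Tdx$ satisfy
$$\partial_tF=\gamma F,\qquad \gamma=\sum_{j=0}^ka^{j+1}P_j(N),\qquad \frac{da}{dt}=-\sum_{j=0}^k\beta_ja^{j+2},\tag{1}$$
with input $F^0$ at $t=t_0$. All the $\beta_j$ are positive. With $w=1/[N(N+1)]$ and $S_1=\psi(N+1)+\gamma_E$,
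$$P_0=\begin{pmatrix}\frac83\left(\frac32+w-2S_1\right)&2n_f(N-1)w\\ \frac83(N+2)w&11-\frac23n_f+24w-12S_1\end{pmatrix}.\tag{2}$$

We use three properties of the published kernels [2,3].

**(P1)** For $x<1$ they are finite sums of harmonic polylogarithms multiplied by integer powers of $x$ or by $1/(1\pm x)$.

**(P2)** For large $N$ with $|\arg N|\le3\pi/4$, $P_j=-\Gamma_j\ln N+O(1)$, where $\Gamma_j$ is diagonal and positive.

**(P3)** As $x\to0$ the leading term of the $j$-th kernel is $A_j\ln^{2j}x/(2j)!$. Thus $N^{2j+1}P_j(N)$ is holomorphic for $\mathrm{Re}\,N>-1$ and equals $A_j$ at $N=0$. Here
$$A_0=\begin{pmatrix}\frac83&-2n_f\\ \frac{16}3&24\end{pmatrix},\qquad A_1=\begin{pmatrix}\frac{32}3(1-n_f)&-\frac{88}3n_f\\ \frac{704}9&288-\frac{32}3n_f\end{pmatrix},$$
$$A_2=24\begin{pmatrix}\frac{116}{81}-\frac{344}{27}n_f&-\frac{151}3n_f+\frac{16}9n_f^2\\ \frac{11512}{81}-\frac{128}{27}n_f&504-\frac{766}{27}n_f\end{pmatrix}.\tag{3}$$

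The non-singlet distributions in $g_1$ obey the scalar version of (1), with $A_j^{NS}=8/3,\ 32/3,\ 928/27$. The coefficient functions of $g_1$ [14] also have the form (P1), and are at most logarithmic as $x\to0$.

The matrix $A_k$ has eigenvalues $\lambda_+>\lambda_->0$ and eigenvectors $(1,K_\pm)^T$, with $K_+<K_-<0$. Solving its characteristic equation gives Table 1.

**Table 1.** Values of $(\lambda_+,\ \lambda_-,\ K_+)$.

| $n_f$ | LO | NLO | NNLO |
|---|---|---|---|
| 3 | 22.38, 4.29, −3.285 | 228.4, 6.2, −2.838 | 9052, 118, −3.066 |
| 4 | 21.77, 4.90, −2.387 | 206.9, 6.4, −2.036 | 8044, 140, −2.225 |
| 5 | 21.11, 5.56, −1.844 | 184.1, 7.9, −1.546 | 7034, 163, −1.715 |

An input is called *standard* if it is a finite linear combination of terms $x^\alpha(1-x)^{\alpha'}\ln^lx$, with $\alpha>-1$, $\alpha'>0$ and integer $l\ge0$.

An input is called *soft* if $F^0$ is meromorphic in some half-plane $\mathrm{Re}\,N>-\delta_0$ with $\delta_0>0$, has no pole there except possibly $N=0$, and is $O(|N|^{-1-\epsilon})$ at infinity there for some $\epsilon>0$. Standard inputs with all $\alpha\ge0$ are soft. These include flat, logarithmic and valence-like inputs.

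Throughout, $t$ lies in a compact subset of $(t_0,\infty)$. The letter $c$ denotes positive constants, which may depend on this set and on the input.

## 2. (a) Complete Solution

Iteration of (1) gives $F=EF^0$, where
$$E=1+\sum_{n\ge1}\ \int_{t_0<t_n<\dots<t_1<t}\gamma(N,t_1)\cdots\gamma(N,t_n)\,dt_1\cdots dt_n.\tag{4}$$
Take a standard input, and let $Z$ consist of the points $-n$ and $-\alpha-n$, $n=0,1,\dots$. We first bound $F$ at a fixed positive distance from $Z$.

A harmonic polylogarithm is a polynomial in $\ln x$ whose coefficients are series $\sum h_nx^n$ with $h_n=O(n^{-1}\ln^cn)$. This follows by induction on the weight: division by $1\pm x$ forms partial sums, and integration restores the factor $1/n$. By (P1) and (P3), each kernel is therefore $\sum_{l\le L}\sum_{n\ge0}p_{nl}x^n\ln^lx$ for $x<1$, with $p_{nl}=O(\ln^cn)$. Integrating against $x^{N-1}-1$ gives
$$P(N)-P(1)=\sum_{l,n}(-1)^l\,l!\,p_{nl}\left[(N+n)^{-l-1}-(1+n)^{-l-1}\right].$$
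Splitting the sum at $n=2|N|$ bounds it by a power of $\ln(|N|+3)$. Hence
$$\|E\|\le\exp\left[c\ln^c(|N|+3)\right].\tag{5}$$
The input moments are beta functions and their $\alpha$-derivatives. By Stirling's formula and the reflection formula they are $O(|N|^{-1-\epsilon})$ away from $Z$.

By (P2), the Hermitian part of $\gamma$ is bounded above for large $N$ with $|\arg N|\le3\pi/4$, so $E$ is bounded there. The Mellin inversion contour can thus be bent into two rays at angles $\pm3\pi/4$.

Choose $\sigma>0$ such that no point $-\sigma-n$ lies in $Z$, and move the vertex to $-\sigma-n$. The move is allowed because the exponential decay of $x^{-N}$ overcomes (5). The new rays stay a fixed distance from $Z$, and on them $|x^{-N}|=x^{n+\sigma+y/\sqrt2}$, where $y$ is the distance from the vertex. Integrating over $y$ and collecting residues, we obtain
$$\begin{pmatrix}\Delta\Sigma\\ \Delta G\end{pmatrix}(x,t)=\sum_{z\in Z,\ z>-\sigma-n}x^{-z}\sum_{l=0}^\infty f_{z,l}(t)\frac{\xi^l}{l!}+O\!\left(x^{n+\sigma}e^{c\ln^c(n+3)}\right),\tag{6}$$
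uniformly in $n$ and in $0<x\le x_0<1$.

Here $f_{z,l}$ is the coefficient of $(N-z)^{-l-1}$ in $EF^0$. It can be read off term by term from (4), which converges uniformly on small circles about $z$. The sums over $l$ are entire in $\xi$. The remainder vanishes as $n\to\infty$, so **the series (6) converges to the exact solution for every $0<x<1$**. The same proof covers the non-singlet distributions and $g_1$.

## 2. (b) Particular Solutions

The ratio $\rho=F_g/F_q$ obeys the Riccati equation (compare [10])
$$\partial_t\rho=\gamma_{gq}+(\gamma_{gg}-\gamma_{qq})\rho-\gamma_{qg}\rho^2.\tag{7}$$
We construct its two formal solutions at $N=0$ by the usual WKB method [15]. Put $u=1/a$, $v=N^2u$ and
$$B(N,v)=\sum_{j=0}^kv^{k-j}N^{2j+1}P_j(N),\qquad R(N,v,\rho)=B_{gq}+(B_{gg}-B_{qq})\rho-B_{qg}\rho^2.$$
Then $\gamma=a^{k+1}N^{-\nu}B$, and (7) becomes
$$N\Big(\sum_{j=0}^k\beta_jN^{2j}v^{k-j}\Big)v\,\partial_v\rho=R(N,v,\rho).\tag{8}$$

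At $N=v=0$ the roots of $R$ are $K_\pm$, and there $\partial_\rho R=\mp(\lambda_+-\lambda_-)\ne0$. The left side of (8) raises the total degree in $(N,v)$. Equation (8) therefore has a unique formal power series solution in $(N,v)$ for each constant term $K_\pm$. Substituting $v=N^2u$, we write it as
$$\rho_\pm(N,t)=\sum_{n\ge0}\rho_{\pm,n}N^n,\qquad\rho_{\pm,0}=K_\pm.\tag{9}$$
Each $\rho_{\pm,n}$ is a polynomial in $u$. Explicitly, if $r=\sum_{j<n}\rho_{\pm,j}N^j$ and $[N^n]$ extracts a coefficient,
$$\rho_{\pm,n}=\pm\frac{[N^n]\left\{R(N,N^2u,r)-N^\nu u^{k+1}\partial_tr\right\}}{\lambda_+-\lambda_-}.\tag{10}$$

The amplitude of the fast mode in a given input is the formal Laurent series
$$\mathcal M(N)=\frac{F^0_g-\rho_-(N,t_0)F^0_q}{\rho_+(N,t_0)-\rho_-(N,t_0)}.\tag{11}$$
Any finite number of its coefficients can be cancelled, since this imposes finitely many linear conditions on the input. We now prove that **$\mathcal M\ne0$ for every nonzero soft input**.

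Suppose that $\mathcal M=0$. Then $F_q^0\not\equiv0$ and
$$\rho_-(N,t_0)=F_g^0/F_q^0.\tag{12}$$

### Leading order

For $k=0$, the series $\rho_-$ is independent of $t$ and solves $R=0$. Define
$$d=\tfrac12(P_{0,gg}-P_{0,qq})=\tfrac{32}3w-\tfrac{10}3S_1+\tfrac72-\tfrac{n_f}3,$$
$$e=P_{0,qg}P_{0,gq}=\tfrac{16}3n_f(N-1)(N+2)w^2.$$
By (12) and analytic continuation, $\chi=d-P_{0,qg}F_g^0/F_q^0$ satisfies $\chi^2=d^2+e$ for $\mathrm{Re}\,N>0$. In particular $\chi$ is holomorphic there.

We claim that $|e|<|d|^2$ on the half-line $N=1+iy$, $y\ge0$. On it,
$$|e|=\frac{16n_f}3\,\frac{y\sqrt{9+y^2}}{(1+y^2)(4+y^2)}\le\frac{20y}{1+y^2}\le10.$$
Since $\mathrm{Im}\,S_1=\sum_{n\ge2}y/(n^2+y^2)\ge\arctan(y/2)$, we also have
$$|\mathrm{Im}\,d|\ge\frac{32y}{(1+y^2)(4+y^2)}+\frac{10}3\arctan\frac y2.$$
The first term has a convex reciprocal, so its minimum on an interval is at an endpoint. The second term increases. On the intervals $[\frac12,1]$, $[1,\frac32]$, $[\frac32,2]$, $[2,3]$ and $[3,\infty)$ this gives the lower bounds 3.8, 3.9, 3.7, 3.3 and 3.2. All exceed $\sqrt{10}$.

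For $y\le\frac12$ we have $\mathrm{Re}\,w\ge28/85$ and $\mathrm{Re}\,S_1\le1+(\zeta(3)-1)/4$. Hence $\mathrm{Re}\,d>1.8$. Also $|\mathrm{Im}\,d|\ge6y$, so $|d|^2>1.8^2+36y^2>20y$. This proves the claim.

On the real half-line $N\ge1$ we have $d^2+e>0$, so $\chi$ is real and of constant sign. Change its sign if necessary to make it positive. Then $\chi/d=1$ at $N=1$. For large real $N$, $\chi/d<0$, because $d\sim-\frac{10}3\ln N$.

Join these two points by going up the line $\mathrm{Re}\,N=1$ and returning along a large arc. On the arc $e\to0$ and $|d|\to\infty$. Thus $|(\chi/d)^2-1|<1$ on the whole path, and $\mathrm{Re}(\chi/d)$ never vanishes on it. This contradicts the change of sign, so (12) is impossible in LO.

### NLO and NNLO

For $k=1,2$ we prove that **both series (9) have zero radius of convergence, at every value of the coupling**. This excludes (12).

We need one algebraic fact: the polynomial
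$$\mathcal D(v)=\left[(B_{gg}-B_{qq})^2+4B_{qg}B_{gq}\right]_{N=0}$$
is not a square. In NLO, (3) gives
$$\left(\tfrac3{64}\right)^2\mathcal D=(v+13)^2-\tfrac{3n_f}{32}\left(v+\tfrac{44}3\right)^2.$$
This is negative at $v=-13$ and positive for large $v$, so it has a simple zero. In NNLO,
$$\left(\tfrac3{64}\right)^2\mathcal D=\left(v^2+13v+\tfrac{10177}{18}-\tfrac{211n_f}{12}\right)^2-\tfrac{3n_f}{32}\,H\left(H+\tfrac{320}9\right),$$
where $H=v^2+\frac{44}3v+604-\frac{64}3n_f$. If a quartic $\sum q_iv^i$ is the square of a quadratic, then $q_0q_3^2=q_4q_1^2$. For $n_f=3,4,5$ the pairs $(\sqrt{q_0/q_4},\ q_1/q_3)$ are $(494.0,\ 491.7)$, $(468.7,\ 464.7)$ and $(441.9,\ 435.2)$. So the condition fails in each case.

We also use two classical theorems.

- *Levi* [16]. Let $D$ be a disc about 0, $U$ a connected Riemann surface, and $U_0\subset U$ open and nonempty. A function meromorphic on $((D\setminus\{0\})\times U)\cup(D\times U_0)$ extends meromorphically to $D\times U$.
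- *Kronecker* [17]. A series $\sum h_nv^n$ is rational if and only if $\det(h_{i+j})_{0\le i,j\le n}=0$ for all large $n$.

Let $\hat\rho(N,u)=\sum\rho_n(u)N^n$ be either series (9). Suppose that for some $u_0>0$ it converges near $N=0$, to a function $h(N)$ holomorphic for $|N|\le r_0<1$. With $b(u)=\sum_j\beta_ju^{k+1-j}$, equations (1) and (8) read
$$N^\nu b\,\partial_uF=B(N,N^2u)F,\qquad N^\nu b\,\partial_u\rho=R(N,N^2u,\rho).\tag{13}$$

*Step 1: convergence near $u_0$.* For $0<|N|\le r_0$, let $\rho=\sum e_n(N)(u-u_0)^n$ solve (13) with $e_0=h$. Since $b(u_0)\neq0$, the Taylor recursion shows that each $e_n$ is holomorphic except for a possible pole at $N=0$.

The formal solution obeys the same recursion with the same starting value. The Laurent series of $e_n$ is therefore $\partial_u^n\hat\rho(N,u_0)/n!$, which has no pole.

On $|N|=r_0$, Cauchy's existence theorem gives a uniform bound $|e_n|\le c\eta^{-n}$ for some $\eta>0$. The maximum principle extends this bound to $|N|\le r_0$. Hence $\rho$ is holomorphic for $|N|<r_0$, $|u-u_0|<\eta$, and its expansion in $N$ is $\hat\rho$.

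*Step 2: convergence on a large disc.* Let $U$ be the universal cover of the $u$-plane with the zeros of $b$ removed. The solution of the linear equation (13) with $F(u_0)=(1,h)^T$ is holomorphic on $\{0<|N|<r_0\}\times U$, and $\rho=F_g/F_q$. By Levi's theorem, $\rho$ is meromorphic on $\{|N|<r_0\}\times U$.

By Step 1, its polar set meets $N=0$ only in a discrete subset of $U$. Elsewhere its Taylor coefficients in $N$ equal the polynomials $\rho_n(u)$, by the identity theorem.

Choose a circle $|u|=u_1$ that encloses the zeros of $b$ and avoids the projection of this countable set. A lift of the circle is a compact arc, so Cauchy's estimates give $|\rho_n(u)|\le c\,r_1^{-n}$ on it, for some $0<r_1<r_0$. Because the $\rho_n$ are polynomials, the bound also holds inside the circle. Thus $\hat\rho$ converges, and solves (13), for $|N|<r_1$ and $|u|<u_1$.

*Step 3: rationality in $u$.* Fix $0<|N|<r_1$, and take a nonzero solution $F$ of (13) with $F_g=\hat\rho F_q$. Since $\hat\rho$ is single-valued, $F$ returns to a multiple of itself around a circle just inside $|u|=u_1$. For some complex $s$, $u^{-s}F$ is therefore single-valued outside that circle.

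Since $\beta_0\ne0$, we have $B/b=O(1/u)$ at infinity, so $F$ grows at most as a power of $|u|$. Hence $u^{-s}F$ is meromorphic at infinity. The function $\hat\rho(N,\cdot)$ thus extends meromorphically to the whole sphere, and is rational.

*Step 4: the limit $N\to0$ at fixed $v$.* Write $\hat\rho=\sum h_n(N)v^n$. Each $h_n$ is $N^{-2n}$ times a Taylor coefficient in $u$. It has no pole at $N=0$, because $\hat\rho$ is a formal power series in $(N,v)$. So it is holomorphic for $|N|<r_1$.

For each $N\ne0$, Kronecker's determinants vanish beyond some index. One index serves for uncountably many $N$. Beyond that index the determinants vanish identically in $N$, and hence also at $N=0$.

Thus $\rho^*(v)=\sum h_n(0)v^n$ is rational. By (8) it satisfies $R(0,v,\rho^*)=0$, which gives
$$\mathcal D=\left(B_{gg}-B_{qq}-2B_{qg}\rho^*\right)^2\big|_{N=0}.$$
A polynomial that is the square of a rational function is the square of a polynomial. This contradiction proves the divergence.

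In all three orders, therefore, every nonzero soft input has
$$\mathcal M(N)=\mathcal N\,N^m\,[1+O(N)],\qquad \mathcal N\ne0,\quad m\in\mathbb Z.\tag{14}$$

## 2. (c) Unique Small-*x* Solution

Define the polynomial
$$\kappa(N,t)=\sum_{n=0}^\nu\rho_{+,n}N^n.$$
Let $S(N,t)$ be the sum of the terms $N^{-\nu},\dots,N^0$ in the Laurent series of $\int_{t_0}^t(\gamma_{qq}+\gamma_{qg}\kappa)\,dt'$. Its leading term is $\lambda_+\tau N^{-\nu}$.

For large $\xi$, let $\omega$ be the small positive root of $\xi+\partial_NS=0$, and put $W=\omega\xi+S(\omega,t)$. Then
$$\omega=\left(\frac{\nu\lambda_+\tau}\xi\right)^{\frac1{\nu+1}}[1+O(\omega)],\qquad W=(\nu+1)\lambda_+\tau\,\omega^{-\nu}[1+O(\omega)].\tag{15}$$
The functions $\kappa$, $\omega$ and $W$ do not depend on the input distributions.

We first estimate the exact moments near $N=0$. Let $F^0=O(N^{-l})$, so that $m\ge-l$. Let $r_\pm$ be the series (9) truncated after $N^M$, where $M=m+l+2\nu$. Put
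$$F=\begin{pmatrix}1&1\\ r_+&r_-\end{pmatrix}\begin{pmatrix}Y_+\\Y_-\end{pmatrix},\qquad\mu_\pm=\gamma_{qq}+\gamma_{qg}r_\pm=\frac{a^{k+1}\lambda_\pm}{N^\nu}[1+O(N)].$$
The $r_\pm$ satisfy (7) up to $O(N^{M+1-\nu})$. Hence
$$\partial_tY=\left[\mathrm{diag}(\mu_+,\mu_-)+O(N^{M+1-\nu})\right]Y.$$
Set $\Psi=\int_{t_0}^t\max_\pm\mathrm{Re}\,\mu_\pm\,dt'$. Gronwall's inequality, followed by variation of constants, gives
$$\|Y(t)\|\le c|N|^{-l}e^\Psi,\qquad Y_\pm(t)=e^{\int\mu_\pm dt'}\,Y_\pm(t_0)+O\!\left(|N|^{m+\nu+1}e^\Psi\right).\tag{16}$$

By (14), $Y_+(t_0)=\mathcal NN^m[1+O(N)]$. In the sector $|\arg N|\le\pi/(3\nu)$ we have $\mathrm{Re}(\mu_+-\mu_-)\ge c|N|^{-\nu}$ for small $N$. There $\Psi=\mathrm{Re}\int\mu_+dt'$, and (16) gives $Y_-/Y_+=O(N^{\nu+1})$. Since $\int\mu_+dt'=S+O(N)$, in this sector
$$F_q=\mathcal NN^me^S[1+O(N)],\qquad F_g/F_q=\kappa(N,t)+O(N^{\nu+1}).\tag{17}$$

Now shift the inversion line to $\mathrm{Re}\,N=-\delta$, with $0<\delta<\min(\delta_0,1)$. By (P2) and softness, the shifted integral is $O(x^\delta)$. What remains is an integral around $N=0$, which we take on the circle $N=\omega e^{i\theta}$.

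Let $\theta_0=\pi/(6\nu)$. For $\theta_0\le|\theta|\le\pi$, (15) and (16) bound the integrand by
$$c\,\omega^{-l}\exp\left\{\lambda_+\tau\omega^{-\nu}\left[\nu\cos\theta_0+1+O(\omega)\right]\right\}.$$
This is exponentially smaller than $e^W$.

On $|\theta|\le\theta_0$, the phase $\phi(\theta)=\omega^\nu(N\xi+S)$ satisfies $\phi'(0)=0$ and
$$\phi''(\theta)=-\lambda_+\tau\left(\nu e^{i\theta}+\nu^2e^{-i\nu\theta}\right)+O(\omega).$$
So $\mathrm{Re}\,\phi''\le-c$, and Laplace's method [18] applies uniformly in $\omega$. If $G$ is holomorphic and uniformly bounded in a fixed complex $\theta$-neighbourhood of the arc, then
$$\frac1{2\pi i}\int_{\rm arc}G\,e^{N\xi+S}dN=\frac{\omega^{1+\nu/2}e^W}{\sqrt{2\pi|\phi''(0)|}}\left[G|_{N=\omega}+O(\omega^\nu)\right].$$

Take first $G=F_qe^{-S}/(\mathcal N\omega^m)$. Then take $G=[F_g-\kappa(\omega,t)F_q]e^{-S}/(\mathcal N\omega^{m+1})$. By (17) both are bounded, and their values at $N=\omega$ are $1+O(\omega)$ and $O(\omega^\nu)$. Using (15), we arrive at the main result.

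**In LO, NLO and NNLO, every nonzero soft input gives, as $x\to0$,**
$$\boxed{\ \Delta\Sigma(x,t)=\mathcal N\,\frac{\omega^{m+1/2}\,e^{W(x,t)}}{\sqrt{2\pi(\nu+1)\xi}}\,[1+O(\omega)]\ }\tag{18}$$
$$\boxed{\ K(x,t)\equiv\frac{\Delta G(x,t)}{\Delta\Sigma(x,t)}=\sum_{n=0}^{2k+1}\rho_{+,n}\,\omega^n+O(1/\xi)\ }\tag{19}$$
**where $\mathcal N\neq0$ and $m\in\mathbb Z$ are independent of $x$ and $t$.**

Equation (18) gives the $x$-evolution. The $t$-evolution between any two scales above $t_0$ is
$$\Delta\Sigma(x,t)=\Delta\Sigma(x,t_1)\left(\frac{\tau(t)}{\tau(t_1)}\right)^{\frac{2m+1}{4k+4}}e^{W(x,t)-W(x,t_1)}[1+O(\omega)].\tag{20}$$

The non-singlet moments are $F^0\exp\int\gamma^{NS}dt'$. For a nonzero soft non-singlet input, the same contour argument gives (18), with $S$ built from $\gamma^{NS}$ and with $\mathcal NN^m$ the leading term of $F^0$. In each order $0<A_k^{NS}<\lambda_+$, so the non-singlet is exponentially smaller than the singlet.

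Assuming isospin symmetry and neglecting nuclear corrections, the structure functions are
$$g_1^{p,n}=\tfrac12\langle e^2\rangle\left(C_q\otimes\Delta\Sigma+C_g\otimes\Delta G\right)+C_{NS}\otimes\Delta q_{NS}^{p,n},\qquad g_1^d=\tfrac12(g_1^p+g_1^n).$$
The formal series $C_q+C_g\rho_+$ cannot vanish. In LO it equals 1. Beyond LO, its vanishing would give $\rho_+=-C_q/C_g$, a convergent series, contrary to section 2(b). At each fixed $t$ it therefore starts with a term $c_1(t)N^{m'}$, where $c_1\ne0$ and $m'$ do not depend on the input.

Increasing $M$ makes $F_g/F_q$ agree with $\rho_+$ to any desired order. The contour argument then gives, for soft inputs with $(\Delta\Sigma,\Delta G)\not\equiv0$,
$$g_1^{d,p,n}(x,t)=\tfrac12\langle e^2\rangle\,c_1(t)\,\omega^{m'}\,\Delta\Sigma(x,t)\,[1+O(\omega)].\tag{21}$$

## 3. Results and Discussion

In LO, $\tau=\beta_0^{-1}\ln(t/t_0)$ and $\omega=\sqrt{\lambda_+\tau/\xi}$. With $r=\sqrt{1-3n_f/32}$, equations (3) and (10) give
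$$\lambda_+=\tfrac83(5+4r),\qquad K_+=-\frac{16(1+r)}{3n_f},\qquad\rho_{+,1}=\frac{24+(85-2n_f)K_+}{64r},$$
$$W=2\sqrt{\lambda_+\tau\xi}+\left(\tfrac43+4n_fK_+-2n_f\rho_{+,1}\right)\tau.$$
The exponent $W$ and the limit $K_+$ agree with [6], which checks the recursion. For $n_f=4$, equation (19) reads
$$K(x,t)\simeq-2.387-3.159\sqrt{\lambda_+\tau/\xi}+O(1/\xi).$$

This determines the function that was adjustable in [4]. It is negative, and it necessarily depends on $t$. By (20) and (21), $g_1(x,t)/g_1(x,t_1)$ diverges as $x\to0$ when $t>t_1$. For soft inputs, the $t$-evolution therefore cannot be given by an $x$-independent factor such as $(t/t_1)^s$. Powers of $t$ do occur for power-singular inputs, as found in [8]. That case is contained in the rightmost term of (6).

By (15) and (21), $\ln|g_1|$ grows as $\xi^{1/2}$, $\xi^{3/4}$ and $\xi^{5/6}$ in LO, NLO and NNLO. In each order $g_1^p/g_1^n\to1$. Moreover $\Delta\Sigma$ and $\Delta G$ have opposite signs, and no zeros, at sufficiently small $x$. No tuning of a nonzero soft input changes these conclusions. The inputs that evolve purely in the slow mode in the pole approximation are an artefact of that approximation.

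For standard inputs with all $\alpha>0$, equation (11) gives $m=0$ and
$$\mathcal N=\frac1{K_+-K_-}\int_0^1\frac{dx}x\left[\Delta G-K_-\Delta\Sigma\right](x,t_0),$$
whenever this integral is nonzero. If both inputs are non-negative and not both zero, then $\mathcal N<0$. Thus $\Delta\Sigma\to-\infty$ and $\Delta G\to+\infty$ in all three orders.

For $n_f=4$ the limiting ratios in Table 1 are $-2.387$, $-2.036$ and $-2.225$. Double-logarithmic resummation gives about $-2.29$ [12], and small-$x$ helicity evolution at large $N_c$ and $n_f$ gives about $-2.21$ [13]. The values are close, but they come from different equations, and I do not claim that the fixed-order sequence converges to either.

The results concern the exact solution of (1) at fixed $n_f$. The value of $x$ at which (18)–(21) become accurate depends on the input. Beyond LO these formulas describe a region where the highest retained order dominates. There they show how fixed-order evolution extrapolates, while QCD itself requires resummation [11–13]. At measured values of $x$ the appropriate formula is the convergent series (6). No comparison with data is made here.

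## 4. Conclusion

The spin-dependent DGLAP equations up to NNLO have a convergent $x$-space solution for all $0<x<1$, obtained without any assumed relation between quarks and gluons. For every nonzero soft input, the leading small-$x$ singlet is fixed by one constant and one integer. The first $2k+2$ terms of the gluon-to-quark ratio are independent of the input, and the deuteron, proton and neutron structure functions share one asymptotic form. The proof carries over to any higher order in which (P1)–(P3) hold, the $\beta_j$ are positive, $A_k$ has distinct positive eigenvalues and a nonzero $qg$ entry, and $\mathcal D(v)$ is not a square.
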